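\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aev}{\mathcal{A}^{\mathrm{ev}}}
\newcommand{\Or}{\mathcal{O}_r}
\newcommand{\D}{\mathcal{D}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\dby}{\trianglelefteq}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Total and Partial Counting:\\
A Soittola Theorem for Divergent Algebraic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

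\begin{abstract}
This paper determines which algebraic power series count the words of an unambiguous context-free language, among the series that diverge at their radius of convergence. Up to periodicity, it is necessary and sufficient that there is a single dominant singularity and that its Puiseux exponents are dyadic. This extends Soittola's theorem on regular languages. We also prove that every real algebraic number $\lambda\ge1$ is the growth rate of an unambiguous context-free language, which settles a conjecture of Banderier and Drmota. The main tool is a way to subtract counting series, which resembles completing a partial computation to a total one, as in Cho's work on effectuses. Finally we show that divergence cannot be dropped: the numbers $5C_{n-1}-C_n$, with $C_n$ the Catalan numbers, satisfy the same local conditions but count no unambiguous context-free language.
\end{abstract}

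\section{Introduction}

An \emph{$\N$-algebraic series} is a solution of a proper system of polynomial equations with natural coefficients (see Definition~\ref{def:nalg}). These series go back to Chomsky and Sch\"utzenberger~\cite{CS}. They are the generating functions of unambiguous context-free languages, and hence of the combinatorial families that have a finite recursive description by sums and products. Linear systems give the \emph{$\N$-rational} series, which count regular languages.

The linear case is completely understood. By theorems of Berstel~\cite{Berstel} and Soittola~\cite{Soittola}, see also~\cite{KOE}, a rational series with natural coefficients is $\N$-rational precisely when it splits into sections that are polynomials or have a single dominant pole. The growth rates of infinite regular languages are the roots of Perron numbers~\cite{Lind}.

Much less is known about general systems; the contrast is discussed by Bousquet-M\'elou~\cite{BM06}. The strongest results that we know of are the necessary conditions of Banderier and Drmota~\cite{BD}. They proved that the dominant singularities of an $\N$-algebraic series have dyadic exponents. On suitable residue classes the coefficients therefore vanish eventually or behave like $C\lambda^n n^\alpha$, with $\alpha$ in
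\[
\mathbb{D}=\{m2^{-k}-1\mid m\ge1,\ k\ge0\}\cup\{-2^{-k}-1\mid k\ge1\}.
\]
Two problems remained. One is to find a counterpart of Soittola's theorem, and in particular to decide whether these conditions suffice. The other is to find the possible values of $\lambda$. Banderier and Drmota conjectured that every positive algebraic number occurs as a radius of convergence when nonnegative rational coefficients are allowed in the system. They verified this for some families, including the quadratic irrationals.

The obstacle to a converse is subtraction: an algebraic equation has signs, and a grammar does not. Our approach to it resembles an idea of Cho~\cite{Cho}, developed for the effectuses of Jacobs~\cite{Jacobs}. In Cho's setting a partial computation $X\to Y$ is the same thing as a total computation $X\to Y+1$, because the predicate describing where it succeeds has a complement. For counting, we bound a series $h$ by a series $W$ only when the objects left over can themselves be counted by a grammar. We show that such complements survive recursion, and obtain the following results.
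\begin{itemize}
\item Let $f\in\N[[z]]$ be algebraic, and suppose that each of its sections is a polynomial or diverges at its radius of convergence. Then $f$ is $\N$-algebraic if and only if it splits into sections that are polynomials or have a single dominant singularity, with dyadic exponents (Theorem~\ref{thm:main}). The hypothesis holds for all rational series, and in terms of asymptotics it is the case $\alpha>-1$.
\item Every real algebraic $\lambda>1$ occurs together with every $\alpha\in\mathbb{D}$ (Theorem~\ref{thm:asymptotics}). This proves the conjecture of Banderier and Drmota, and shows that natural coefficients already give all algebraic radii in $(0,1]$.
\end{itemize}
Table~\ref{tab} compares these results with the classical ones.

\begin{table}[t]
\centering
\caption{Counting by regular and by unambiguous context-free languages.}
\label{tab}
\smallskip
\begin{tabular}{ccc}
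 & regular & unambiguous context-free\\ \hline\hline
series & rational & algebraic\\ \hline
growth rates & roots of Perron numbers & all algebraic numbers $\ge1$\\ \hline
divergent sections & one dominant pole & one dominant dyadic singularity\\ \hline
convergent sections & only polynomials & a further, global obstruction
\end{tabular}
\end{table}

We also show that for each exponent $\alpha<-1$ in $\mathbb{D}$ the conditions of Banderier and Drmota are \emph{not} sufficient (Theorem~\ref{thm:counter}). The obstruction lies on a second real sheet of the algebraic function. We thus know exactly for which exponents the local conditions suffice. We do not obtain a characterisation in the convergent case.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:total} introduces total and partial counting. In \S\ref{sec:tame} we dominate algebraic series by rational ones. Section~\ref{sec:values} treats growth rates, \S\ref{sec:main} proves the characterisation, and \S\ref{sec:convergent} presents the counterexamples.

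\section{Preliminaries}\label{sec:prelim}

\subsection{$\N$-algebraic series}

We write $f_n$ for the coefficient of $z^n$ in a series $f$. `Algebraic' means algebraic over $\Q(z)$ for series, and over $\Q$ for numbers.

\begin{definition}\label{def:nalg}
A system of polynomial equations
\begin{equation}\label{eq:system}
y_i=\sum_\nu c_{i\nu}\,y^\nu\qquad(1\le i\le m)
\end{equation}
with power series $c_{i\nu}$ as coefficients is \emph{proper} if $c_{i\nu}(0)=0$ for all multi-indices with $|\nu|\le1$. It then has exactly one solution without constant terms, which is the limit of the iteration from $0$. A series is \emph{$\N$-algebraic} if it is $n+y_1$ for some $n\in\N$ and a proper system with coefficients in $\N[z]$. It is \emph{$\N$-rational} if the system can be taken of degree at most one. Replacing $\N$ by $\Q_{\ge0}$ defines \emph{$\Q_+$-algebraic} series.
\end{definition}

We write $\A$ for the set of $\N$-algebraic series, and $\Aev=\A+\Z[z]$ for the series that are so up to finitely many coefficients. A system is \emph{trim} if no $y_i$ is zero and every variable is reachable from $y_1$ in the dependency graph. Every nonconstant series in $\A$ has a trim system. In a trim system each $y_i$ has radius of convergence at least that of $y_1$.

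For $M\ge1$, the \emph{$M$-sections} of $f$ are the series $f_{[j]}=\sum_n f_{Mn+j}z^n$ with $0\le j<M$. Thus $f=\sum_j z^jf_{[j]}(z^M)$. The next facts are standard; see~\cite{SS,BM06}.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item $\A$ is a semiring, closed under substitution $f(g)$ with $g(0)=0$. A proper system with coefficients in $\A$ has its solution in $\A$.
\item $\A$ is closed under coefficientwise products with $\N$-rational series. In particular $\Aev\cap\N[[z]]=\A$, and $f\in\A$ implies $z^jf_{[j]}(z^M)\in\A$.
\item The series in $\A$ with constant term at most $1$ are exactly the generating functions, by length, of unambiguous context-free languages.\qed
\end{enumerate}
\end{lemma}

\subsection{Singularities}

Let $f\in\Z[[z]]$ be algebraic and not a polynomial. Its radius of convergence $\rho$ is an algebraic number in $(0,1]$. If $\rho=1$ then $f$ is rational, by a theorem of Fatou~\cite{Fatou}. The singularities on the circle $|z|=\rho$ are called \emph{dominant}.

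\begin{definition}
Such a series $f$ is \emph{dyadic} if $\rho$ is its only dominant singularity and, near $\rho$, it is a Laurent series in $(1-z/\rho)^{1/2^k}$ for some $k\ge0$. It is \emph{divergent} if $f(z)\to+\infty$ as $z\uparrow\rho$.
\end{definition}

Suppose that $\rho$ is the only dominant singularity, and that the leading singular term there is $c(1-z/\rho)^{-s}$. The transfer theorem~\cite[Chapters~VI and~VII]{FS} then gives
\begin{equation}\label{eq:transfer}
f_n\sim \frac{c}{\Gamma(s)}\,\rho^{-n}n^{s-1}.
\end{equation}

We use Soittola's theorem in the following form.

\begin{theorem}[\cite{Soittola,KOE}]\label{thm:soittola}
A rational series in $\N[[z]]$ with a single dominant pole is $\N$-rational.\qed
\end{theorem}

The necessary condition in our characterisation is due to Banderier and Drmota. Appendix~\ref{app} contains a proof of the version that we need.

\begin{proposition}[cf.~\cite{BD}]\label{prop:necessary}
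For each $f\in\A$ there is an $M$ such that every $M$-section of $f$ is a polynomial or dyadic.
\end{proposition}

\section{Total and partial counting}\label{sec:total}

Write $f\preceq g$ if $g-f\in\A$. This is a partial order, compatible with sums and with multiplication by elements of $\A$. It is strictly stronger than the coefficientwise order.

Recall from~\cite[\S4]{Cho} that a \emph{FinPAC with effects} is a category with finite coproducts and a compatible partial addition of arrows. It has a unit object $I$, and the \emph{predicates} $X\to I$ form effect algebras, so each predicate has a complement. The composite of an arrow with the top predicate is its \emph{domain predicate}, which detects whether arrows are zero and whether they are summable. An arrow is \emph{total} if its domain predicate is the top. Cho shows that the arrows $X\to Y$ correspond bijectively to the total arrows $X\to Y+I$.

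Counting gives such a category $\catC$. Its objects are finite families $W=(W_x)_{x\in X}$ of nonzero series in $\A$. An arrow $W\to W'$ is a matrix $(f_{xy})$ over $\A$ with
\[
\textstyle\sum_y f_{xy}W'_y\preceq W_x\qquad\text{for all }x.
\]
Composition is the matrix product. Two arrows are summable if their sum is an arrow, and $I$ is the one-element family $(1)$.

\begin{proposition}
$(\catC,I)$ is a FinPAC with effects.
\end{proposition}
\begin{proof}
Arrows compose, and composition distributes over sums, by the compatibility properties of $\preceq$. Coproducts are disjoint unions of families. An arrow into $W'+W'$ is exactly a summable pair of arrows into $W'$, which gives the axioms linking sums to coproducts. A predicate on $W$ is a family with $0\preceq p_x\preceq W_x$, and its complement is $(W_x-p_x)_x$. The domain predicate of $f$ is $(\sum_yf_{xy}W'_y)_x$. It vanishes only for $f=0$, and it detects summability by definition.
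\end{proof}

A signed count is now a partial computation with two outcomes. The proofs below use only its total form, which we spell out.

\begin{definition}
A series $h\in\Z[[z]]$ is \emph{dominated} by $W\in\A$, written $h\dby W$, if $h=h^+-h^-$ for an arrow $(h^+,h^-)\colon(W)\to I+I$. In total form, this means that there are $h^+,h^-,h^0\in\A$ with
\[
h=h^+-h^-\qquad\text{and}\qquad W=h^++h^-+h^0.
\]
\end{definition}

If $h\dby W$, then $|h_n|\le W_n$ and $h+W=2h^++h^0\in\A$. If also $h'\dby W'$, then $h\pm h'\dby W+W'$ and $hh'\dby WW'$.

For $c\in\Z[z]$, let $|c|\in\N[z]$ be obtained by taking the absolute value of each coefficient. The next lemma totalises a recursive computation. Think of $P$ as a weighted alphabet, and of $W$ as counting all words. The computation reads one letter to choose a rule for each pending call. The point is that the words on which it fails to return are counted by a series in $\A$.

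\begin{lemma}\label{lem:total}
Let $y$ solve a system~\eqref{eq:system} with all $c_{i\nu}\in z\Z[z]$. Put $P=\sum_{i,\nu}|c_{i\nu}|$ and $W=1/(1-P)$. Then $y_i\dby W$ for all $i$. If $P(r)<1$ for some $r>0$, then also $\sum_n|(y_i)_n|r^n\le1$.
\end{lemma}
\begin{proof}
Split each coefficient as $c^+-c^-$ with $c^++c^-=|c|$, substitute $y_j^+-y_j^-$ for $y_j$, and collect the terms of each sign. This gives a proper system over $\N[z]$ for series $y_i^\pm\in\A$. By uniqueness of solutions $y_i=y_i^+-y_i^-$. The sums $s_i=y_i^++y_i^-$ satisfy
\[
\textstyle s_i=\sum_\nu|c_{i\nu}|\,s^\nu .
\]
If $P(r)<1$, all iterates of this system from $0$ have values at most $1$ at $z=r$. This proves the last claim.

Put $e_i=(P-s_i)W$, so that $1+e_i=(1-s_i)W$. Write each monomial as $s^\nu=s_{j_1}\cdots s_{j_l}$, and use the identity
$1-s^\nu=\sum_{t=1}^l s_{j_1}\cdots s_{j_{t-1}}(1-s_{j_t})$. We obtain
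\[
e_i=\Bigl(P-\sum_\nu|c_{i\nu}|\Bigr)W
+\sum_\nu|c_{i\nu}|\sum_{t=1}^{l} s_{j_1}\cdots s_{j_{t-1}}(1+e_{j_t}).
\]
This is a proper linear system with coefficients in $\A$, and $e_i(0)=0$. Hence $e_i\in\A$. Finally
\[
W=s_iW+1+e_i=y_i^++y_i^-+(s_iPW+1+e_i),
\]
and the bracket is in $\A$.
\end{proof}

\section{Domination of algebraic series by rational series}\label{sec:tame}

Fix $0<r<1$. Let $\Or$ be the ring of series in $\Z[[z]]$ with radius of convergence greater than $r$. It carries the submultiplicative norm $\norm{h}=\sum_n|h_n|r^n$. The norm of a vector or matrix is the sum of the norms of its entries. Rings of this kind were studied by Harbater~\cite{Harbater}, and the rounding argument in the next lemma is of the type used there.

\begin{definition}
A series is \emph{$r$-tame} if it is dominated by an $\N$-rational series in $\Or$.
\end{definition}

The $r$-tame series form a subring of $\Or$ that contains $\Z[z]$. They are algebraic, being differences of elements of $\A$. Our aim is the converse.

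\begin{lemma}\label{lem:unit}
Let $c_1,\dots,c_s\in\Or$ have no common zero in $|z|\le r$, and let their constant terms have greatest common divisor $1$. Then they generate the unit ideal of $\Or$.
\end{lemma}
\begin{proof}
On a slightly larger open disc there are holomorphic functions $a_i$ with $\sum_ia_ic_i=1$. Taking real parts of coefficients, we may assume $a_i\in\R[[z]]$. Let $c$ be an integer linear combination of the $c_i$ with $c(0)=1$. Recursively choose series $\theta_i$ with coefficients in $[0,1)$ such that $a_i'=a_i+\theta_ic$ has integer coefficients. As $r<1$, we have $a_i'\in\Or$. The series $\theta=\sum_i\theta_ic_i$ has radius greater than $r$ and satisfies $\theta c=\sum_ia_i'c_i-1$. Since $c$ is a unit of $\Z[[z]]$, it follows that $\theta\in\Or$. Now $1=\sum_ia_i'c_i-\theta c$.
\end{proof}

The next statement combines Newton's method with Lemma~\ref{lem:total}.

\begin{proposition}\label{prop:newton}
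Let $G=(G_1,\dots,G_s)$ be polynomials in $\Z[z,Y_1,\dots,Y_m]$, and let $y\in\Or^m$ satisfy $G(y)=0$. Write $J(Y)=\partial G/\partial Y$.
\begin{enumerate}
\item If the $m\times m$ minors of $J(y)$ generate the unit ideal of $\Or$, then each $y_i$ is $r$-tame.
\item If the $s\times s$ minors of $J(y)$ generate the unit ideal of $\Or$, then for each $\varepsilon>0$ there is a vector $\hat y$ of $r$-tame series with $G(\hat y)=0$ and $\norm{\hat y-y}<\varepsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
A combination of adjugate matrices gives a left inverse of $J(y)$ over $\Or$ in the first case, and a right inverse in the second. Truncating it, we obtain a matrix $B$ over $\Z[z]$ such that $1-BJ(y)$, respectively $1-J(y)B$, has no constant term and has norm less than $1/4$.

For integers $L>N\ge1$, let $a$ consist of the terms of $y$ of degree less than $L$. In the two cases define
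\[
H(w)=z^{-N}B\,G(a+z^Nw),\qquad\text{respectively}\qquad H(w)=z^{-N}G(a+z^NBw).
\]
Each is a square system in $w$. Consider the coefficients of $w-H(w)$.
\begin{itemize}
\item We have $G(a)\equiv0\pmod{z^L}$, and $\norm{G(a)}\to0$ as $L\to\infty$. So the terms of degree $0$ in $w$ lie in $z\Z[z]$, and for fixed $N$ their norm tends to $0$.
\item The linear part is $1-BJ(a)$, respectively $1-J(a)B$. It has no constant term, and its norm is less than $1/2$ for large $L$.
\item The remaining coefficients lie in $z^N\Z[z]$. Since $\norm a\le\norm y$, their total norm is at most $Kr^N$, with $K$ independent of $N$ and $L$.
\end{itemize}
Choosing first $N$ and then $L$ large makes the total norm of all coefficients less than $1$. By Lemma~\ref{lem:total}, the solution $w$ of the proper system $w=w-H(w)$ consists of $r$-tame series of norm at most $1$.

In the first case $z^{-N}(y-a)$ also solves this system and has no constant term. Hence $y=a+z^Nw$ is $r$-tame. In the second case take $\hat y=a+z^NBw$. Then $G(\hat y)=0$, and $\norm{\hat y-y}\le\norm{a-y}+sr^N\norm B$ is as small as we wish.
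\end{proof}

To apply the first part, we need equations that are nonsingular on the disc and also modulo every prime. We obtain them by normalisation, as Artin and Mazur~\cite{AM} did for Nash functions.

\begin{theorem}\label{thm:tame}
Every algebraic series $h\in\Or$ is $r$-tame.
\end{theorem}
\begin{proof}
Let $R$ be the integral closure of $\Z[z,h]$ in $\Q(z,h)$. Finitely generated $\Z$-algebras are excellent. Consequently $R$ is finitely generated, and the completions of its local rings are normal domains~\cite[\S7.8]{EGA}. The ring $R$ has dimension $2$.

We have $R\subseteq\Z[[z]]$, because $\Z[[z]]$ is integrally closed. Each element of $R$ is meromorphic on a disc of radius greater than $r$ and integral over the holomorphic functions there, so it has no poles. Thus $R\subseteq\Or$. Write $R=\Z[z,y_1,\dots,y_m]$ with $y_1=h$, and let $G_1,\dots,G_s$ generate the ideal of relations. By Lemma~\ref{lem:unit} and Proposition~\ref{prop:newton}, it suffices to show that $J(y)$ has rank $m$ at each point $|\zeta|\le r$, and at $z=0$ modulo each prime $p$.

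The ring $R\otimes\Q$ defines a normal curve in characteristic zero, which is therefore smooth. Its tangent space at $(\zeta,y(\zeta))$ is a line, and this line contains $(1,y'(\zeta))$. So it contains no nonzero vector $(0,\xi)$, which says that $J(y)(\zeta)$ is injective.

Let $\mathfrak m$ be the kernel of the map $R\to\mathbb F_p$ that reduces the constant term modulo $p$. The inclusion $R\subseteq\Z[[z]]$ induces a local homomorphism $\widehat{R_{\mathfrak m}}\to\Z_p[[z]]$. It is surjective, since both rings are complete with residue field $\mathbb F_p$ and its image contains $p$ and $z$. The source is a domain of dimension at most $2$, and the target has dimension $2$. Hence it is an isomorphism, and $\mathfrak m/\mathfrak m^2$ is spanned by $p$ and $z$.

A vector $\xi\in\mathbb F_p^m$ in the kernel of $J(y)(0)$ defines a derivation $R\to\mathbb F_p$ with $z\mapsto0$ and $y_i\mapsto\xi_i$. This derivation vanishes on $\Z+\Z z+\mathfrak m^2=R$. Therefore $\xi=0$.
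\end{proof}

We can now subtract in the presence of a pole at the reciprocal of an integer.

\begin{corollary}\label{cor:pole}
Let $b\ge2$ be an integer, and let $F\in\Z[[z]]$ be algebraic. Suppose that the only singularity of $F$ in $|z|\le1/b$ is a pole at $1/b$, and that $F$ is divergent. Then $F\in\Aev$.
\end{corollary}
\begin{proof}
Let $m$ be the order of the pole, and put $H=(1-bz)^mF$. Then $H(1/b)>0$, and $H\in\Or$ for some $r\in(1/b,1)$. By Theorem~\ref{thm:tame} there is an $\N$-rational $W\in\Or$ with $H+W\in\A$. Let $t\in\A$ be obtained from $H+W$ by deleting its first $N$ terms. Then $H-t$ is a rational series in $\Or$, and it is positive at $1/b$ for large $N$. In
\[
F=\frac{H-t}{(1-bz)^m}+\frac{t}{(1-bz)^m},
\]
the second summand is in $\A$. The first is rational with a single dominant pole, and its coefficients are eventually positive. It is in $\Aev$ by Theorem~\ref{thm:soittola}.
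\end{proof}

\section{Values at algebraic points and growth rates}\label{sec:values}

We next construct series in $\A$ with a prescribed value at a prescribed point. Related questions about the values computed by pushdown automata appear in~\cite{MP,FPS}. Here the point is an arbitrary small algebraic number, and we also need bounds on the coefficients.

\begin{proposition}\label{prop:value}
Let $0<\rho\le1/100$ and $\beta>0$ be algebraic. There is a series $\gamma\in\A$ with $\gamma(\rho)=\beta$, such that $\gamma_0\le\beta$ and $\gamma_n\le\rho^{-1}+20^n$ for $n\ge1$.
\end{proposition}
\begin{proof}
We first solve the problem with a series that need not be algebraic, and then correct it by Proposition~\ref{prop:newton}. Take $r=1/10$. By the greedy algorithm~\cite{Renyi}, each real $x\ge0$ is the value at $\rho$ of a series in $\N[[z]]$ whose constant term is $\lfloor x\rfloor$ and whose other coefficients are at most $\rho^{-1}$. Choose $i\ge1$ with
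\[
\beta'=\beta-\rho^i/(1-20\rho)>0 .
\]
Let $c$ and $d$ be the greedy series for $\beta'$ and $\rho^{-1}$, and put $e=1-zd$. On the circle $|z|=r$ we have
\[
|e+d_0z|\le1+\rho^{-1}/90<(\rho^{-1}-1)/10<|d_0z|.
\]
By Rouch\'e's theorem, $e$ has just one zero in $|z|\le r$, namely a simple zero at $\rho$.

Let $q$ and $Q$ be the minimal polynomials over $\Z$ of $\rho$ and $\beta'$. The equations
\[
Y_1Y_2=q(z),\qquad Y_1Y_3=Q(Y_4)
\]
have the solution $y=(e,\ q/e,\ Q(c)/e,\ c)$. It lies in $\Or^4$, because $e(0)=1$ and both numerators vanish at $\rho$. Up to sign, $e^2$ and $(q/e)\,Q'(c)$ are $2\times2$ minors of the Jacobian. The first has constant term $1$ and vanishes only at $\rho$. The second does not vanish at $\rho$, as $q$ and $Q$ have simple roots. By Lemma~\ref{lem:unit} and Proposition~\ref{prop:newton} there is an $r$-tame solution $\hat y$ with $\norm{\hat y-y}<\varepsilon$.

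Take $\varepsilon<20^{-i}$ sufficiently small. By Rouch\'e's theorem $\hat y_1$ has a zero close to $\rho$. This is a zero of $q$, so it equals $\rho$. Then $\hat y_4(\rho)$ is a zero of $Q$ close to $\beta'$, so it equals $\beta'$. Put
\[
\gamma=\hat y_4+z^i/(1-20z).
\]
Then $\gamma(\rho)=\beta$, and $\gamma\in\Aev$ by Corollary~\ref{cor:pole}. The $n$th coefficients of $\hat y_4$ and $c$ differ by less than $\varepsilon10^n$. Hence they are equal for $n<i$, and differ by less than $20^{n-i}$ for $n\ge i$. This gives the stated bounds and shows $\gamma_n\ge0$. Therefore $\gamma\in\A$.
\end{proof}

For $k\ge0$, define $t_0=z$ and $t_j=t_{j-1}+2^{k-j}t_j^2$ for $1\le j\le k$, and put $v_k=t_k\in\A$. Since $(1-2^{k-j+1}t_j)^2=1-2^{k-j+2}t_{j-1}$, we have
\begin{equation}\label{eq:vk}
1-2v_k=(1-2^{k+1}z)^{1/2^k}.
\end{equation}

\begin{theorem}\label{thm:asymptotics}
Let $\lambda>1$ be algebraic, let $\alpha\in\mathbb D$, and let $C>0$ be such that $C\,\Gamma(\alpha+1)$ is algebraic. There is an unambiguous context-free language whose number of words of length $n$ is asymptotic to $C\lambda^nn^\alpha$.
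\end{theorem}
\begin{proof}
Put $\rho=1/\lambda$, and choose $M$ with $\rho^M\le1/100$. Apply Proposition~\ref{prop:value} at $\rho^M$ and substitute $z^M$ for $z$. This shows that every positive algebraic number is $\delta(\rho)$ for some $\delta\in\A$ of radius greater than $\rho$.

Write $\alpha=m2^{-k}-1$ or $\alpha=-2^{-k}-1$. For large $i$ we can choose such a $\delta$ so that $g=z^i+z^{i+1}+z\delta$ satisfies $g(\rho)=2^{-k-1}$. As $g$ contains two consecutive powers of $z$, we have $|g(z)|<2^{-k-1}$ at all other points of $|z|\le\rho$. By~\eqref{eq:vk}, the series $v=v_k(g)\in\A$ satisfies
\[
1-2v\sim\bigl(\kappa(1-z/\rho)\bigr)^{1/2^k}\qquad(z\to\rho),
\]
where $\kappa=2^{k+1}\rho g'(\rho)$ is positive and algebraic. According to the form of $\alpha$, take
\[
f=z\tilde\delta\,(1-2v)^{-m}\qquad\text{or}\qquad f=z\tilde\delta\,v,
\]
with $\tilde\delta\in\A$ nonzero and of radius greater than $\rho$. Then $f\in\A$ has $\rho$ as its only dominant singularity. By~\eqref{eq:transfer}, $f_n\sim C'\lambda^nn^\alpha$, where $C'>0$ and $C'\,\Gamma(\alpha+1)$ is $\tilde\delta(\rho)$ times a fixed nonzero algebraic number. Choose $\tilde\delta$ so that $C'=C$, and apply Lemma~\ref{lem:closure}.
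\end{proof}

The \emph{growth rate} of a language with generating function $f$ is $\limsup_n f_n^{1/n}$.

\begin{corollary}
The growth rates of infinite unambiguous context-free languages are exactly the real algebraic numbers $\lambda\ge1$. Every positive algebraic number is the radius of convergence of a $\Q_+$-algebraic series.
\end{corollary}
\begin{proof}
The growth rate is the reciprocal of the radius of an algebraic series with integer coefficients, so it is algebraic and at least $1$. The value $1$ is attained by $1/(1-z)$, and all other values by Theorem~\ref{thm:asymptotics}. For the last claim, replace $f(z)$ by $f(cz)$ with $c$ a positive rational number.
\end{proof}

\section{Characterisation of divergent $\N$-algebraic series}\label{sec:main}

Let $\D_k$ be the set of divergent dyadic series $f\in\Z[[z]]$ of radius $\rho<1$ whose expansion at $\rho$ is in powers of $(1-z/\rho)^{1/2^k}$. We shall prove $\D_k\subseteq\Aev$ by induction on $k$, using two changes of variable. The first moves the singularity to a rational point, and the second halves its ramification. We write $w$ and $v$ for the new variables.

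\begin{lemma}\label{lem:straighten}
Let $0<\rho\le10^{-4}$ be algebraic. There are an integer $a>20$ and a series $g\in z+z^2\A$ of radius at least $1/20$ with the following properties.
\begin{enumerate}
\item $g(\rho)=1/(4a)$.
\item The compositional inverse $g^{-1}\in\Z[[w]]$ is holomorphic and injective on $|w|<1/a$, with values in $|z|<10\rho$.
\item If $|w|<1/a$ and $w\notin[1/(4a),\infty)$, then $g^{-1}(w)\notin[\rho,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be the integer with $1/(4\rho)-1\le a<1/(4\rho)$. Then $\beta=(1/(4a)-\rho)/\rho^2$ satisfies $0<\beta\le1/(a\rho)\le5$. Take $\gamma$ from Proposition~\ref{prop:value}, and put $g=z+z^2\gamma$. This gives the first property. On $|z|\le10\rho$ the coefficient bounds yield
\[
|\gamma(z)|\le5+\frac{10}{1-10\rho}+\frac{200\rho}{1-200\rho}<20,
\qquad\text{so}\qquad|g(z)-z|\le2000\rho^2<\rho .
\]
By Rouch\'e's theorem, for each $|w|<9\rho$ the equation $g(z)=w$ has exactly one solution in $|z|<10\rho$, and it is simple. As $1/a<9\rho$, the second property follows. The third holds because $g$ is increasing on $[0,10\rho)$.
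\end{proof}

The second change of variable is $w=v-av^2$. Its inverse is the series $V\in\A$ defined by $V=w+aV^2$, which counts binary trees whose inner nodes have $a$ colours. Substituting $V$ turns a polynomial error into an infinite one, and the next lemma absorbs it. The proof is a version of Kraft's construction of prefix codes, applied to a long branch of a tall tree.

\begin{lemma}\label{lem:kraft}
Let $\Psi\in\A$ satisfy $\sum_n\Psi_n(2a)^{-n}=\infty$, and let $q\in\N[v]$. Then $\Psi(V)-q(V)\in\Aev$.
\end{lemma}
\begin{proof}
We claim that for each $j\ge1$ there is a polynomial $\pi\in\N[v]$, coefficientwise at most $\Psi$, with $\pi(V)-V^j\in\Aev$. The series $\Psi-\pi$ is again in $\A$ and satisfies the hypothesis. So the lemma follows by applying the claim to the monomials of $q$ one at a time.

Define polynomials $V_0=0$ and $V_{i+1}=w+aV_i^2$ in $\N[w]$, and put $D_i=V-V_i$. Then $D_0=V$ and $D_{i+1}=a(V+V_i)D_i$. Hence $D_i\in\A$, and
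\begin{equation}\label{eq:D}
D_i\preceq V,\qquad D_{i+1}\preceq2aVD_i,\qquad V^j-V_i^j\preceq jV^{j-1}D_i .
\end{equation}
Define natural numbers by
\[
c_0=j,\qquad p_i=\min(c_i,\Psi_{i+j}),\qquad c_{i+1}=2a(c_i-p_i).
\]
Some $c_N$ is zero. Otherwise $p_i=\Psi_{i+j}$ for all $i$, and then $c_i(2a)^{-i}=j-\sum_{l<i}\Psi_{l+j}(2a)^{-l}$ would become negative. For $0\le i<N$, split $c_i$ as $p_i+(c_i-p_i)$. The first two inequalities of~\eqref{eq:D} give
\[
c_iV^{i+j-1}D_{N-i}\preceq p_iV^{i+j}+c_{i+1}V^{i+j}D_{N-i-1}.
\]
Chaining these, we get $jV^{j-1}D_N\preceq\pi(V)$ for $\pi=\sum_{i<N}p_iv^{i+j}$. By the last inequality of~\eqref{eq:D}, $\pi(V)-V^j+V_N^j\in\A$. Since $V_N^j$ is a polynomial, the claim follows.
\end{proof}

\begin{proposition}\label{prop:Dk}
$\D_k\subseteq\Aev$ for all $k\ge0$.
\end{proposition}
\begin{proof}
Let $f\in\D_k$ have radius $\rho$. If $k\ge1$, assume the result for $k-1$.

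\textbf{Sections.}
For some $\eta>0$, the function $f$ is holomorphic on the disc $|z|<(1+\eta)\rho$ slit along $[\rho,\infty)$. We have
\begin{equation}\label{eq:section}
z^jf_{[j]}(z^M)=\frac1M\sum_{\omega^M=1}\omega^{-j}f(\omega z).
\end{equation}
So each $M$-section is algebraic, and is holomorphic on the disc of radius $(1+\eta)^M\rho^M$ slit along $[\rho^M,\infty)$. Only the term with $\omega=1$ is singular at $z=\rho$. Hence each section lies in $\D_k$ and has radius $\rho^M$. It suffices to show that the sections are in $\Aev$. Taking $M$ large, we may therefore assume that $\rho\le10^{-4}$, and that $f$ is holomorphic on $|z|<10\rho$ slit along $[\rho,\infty)$.

\textbf{Moving the singularity.}
Take $a$ and $g$ from Lemma~\ref{lem:straighten}, and define
\[
F(w)=f(g^{-1}(w))-\frac1{1-aw}.
\]
This is an algebraic series with integer coefficients. It is holomorphic on $|w|<1/a$ slit along $[1/(4a),\infty)$. Near $w=1/(4a)$, the function $1-g^{-1}(w)/\rho$ is $1-4aw$ times a holomorphic function that is positive at that point. So $F\in\D_k$, with radius $1/(4a)$. If $k=0$, then $F\in\Aev$ by Corollary~\ref{cor:pole}.

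\textbf{Halving the ramification.}
If $k\ge1$, put $\Phi(v)=F(v-av^2)$. For $w=v-av^2$ we have
\[
1-4aw=(1-2av)^2 .
\]
Let $|v|\le1/(2a)$ and $v\ne1/(2a)$. Then $1-2av$ has positive real part, so $w\notin[1/(4a),\infty)$. Also $|w|\le3/(4a)$. Thus $\Phi$ is holomorphic at every such $v$. Moreover $(1-4aw)^{1/2^k}=(1-2av)^{1/2^{k-1}}$ there. It follows that $\Phi\in\D_{k-1}$, with radius $1/(2a)$.

By the induction hypothesis, $\Phi=\Psi-q$ with $\Psi\in\A$ and $q\in\N[v]$. As $\Phi$ is divergent, $\sum_n\Psi_n(2a)^{-n}=\infty$. Lemma~\ref{lem:kraft} gives $F=\Phi(V)\in\Aev$.

\textbf{Returning to $z$.}
In both cases $F=\tilde F-\tilde q$ with $\tilde F\in\A$ and $\tilde q\in\N[w]$. Therefore
\[
f=\tilde F(g)+\frac{a(g-z)}{(1-ag)(1-az)}+\Bigl(\frac1{1-az}-\tilde q(g)\Bigr).
\]
The first two summands are in $\A$. The series $\tilde q(g)$ has radius at least $1/20>1/a$, so the last summand is in $\Aev$ by Corollary~\ref{cor:pole}.
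\end{proof}

\begin{theorem}\label{thm:main}
Let $f\in\N[[z]]$ be algebraic, and suppose that every section of $f$ is a polynomial or divergent. Then $f$ is $\N$-algebraic if and only if, for some $M$, every $M$-section of $f$ is a polynomial or dyadic.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, consider an $M$-section that is not a polynomial. If its radius is less than $1$, it lies in $\Aev\cap\N[[z]]=\A$ by Proposition~\ref{prop:Dk}. If its radius is $1$, it is rational, and Theorem~\ref{thm:soittola} applies. Hence $f=\sum_jz^jf_{[j]}(z^M)\in\A$.
\end{proof}

\begin{example}
\emph{Kreweras walks} start at the origin, stay in the first quadrant, and use the steps $(1,1)$, $(-1,0)$ and $(0,-1)$. By~\cite{BM05}, their generating function, with free endpoint, is
\[
K=\frac{2(1/U-1)\sqrt{1-U^2}}{1-3z}-\frac1z,\qquad\text{where }U=z(2+U^3).
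\]
The series $U$ has square-root singularities at the points $\omega/3$ with $\omega^3=1$, where $U=\omega$. Elsewhere on $|z|\le1/3$ it is holomorphic with $|U|<1$. So near $1/3$ the function $K$ is a Laurent series in $(1-3z)^{1/4}$ with leading exponent $-1/4$. At the other two points it is bounded and has square-root expansions. By~\eqref{eq:section}, all three $3$-sections of $K$ lie in $\D_2$, so $K\in\A$. Some unambiguous context-free language therefore has exactly as many words of each length as there are Kreweras walks.
\end{example}

\section{An obstruction for convergent series}\label{sec:convergent}

Suppose that a series in $\A$ stays finite at its dominant singularity. The real curve of solutions of its system then turns around there and continues through positive solutions. These must lie above the least one, which constrains the series far from its singularity.

\begin{proposition}\label{prop:sheet}
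Let $k\ge1$ and $\rho>0$, let $\varphi$ be a real polynomial, and put $u=(1-z/\rho)^{1/2^k}$. If $f=\varphi(u)$ is $\N$-algebraic, then $\varphi(-x)\ge\varphi(x)$ for $0<x<1$.
\end{proposition}
\begin{proof}
We may assume that $f\ne0$ and $f(0)=0$, and that $f=y_1$ in a trim system. All $y_i$ have radius at least $\rho$. We use three facts about nonnegative real solutions $\eta$ of the system at a point $z>0$.
\begin{enumerate}
\item $\eta_i\ge y_i(z)>0$ for all $i$, since the iteration from $0$ stays below $\eta$.
\item If $\eta_1=y_1(z)$, then $\eta=y(z)$. Indeed, a strict inequality $\eta_i>y_i(z)$ passes to each variable whose equation contains $y_i$, and so eventually to the first variable.
\item If $z$ tends to a positive limit and some $\eta_i\to\infty$, then $\eta_1\to\infty$. This follows along the same path, because all factors are bounded below by the first fact.
\end{enumerate}

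Let $X$ be the nonsingular projective curve of the field $\R(z,u,y_1,\dots,y_m)\subseteq\R((z))$. Its real points form finitely many circles. To distinguish functions on $X$ from values of series, write $\eta_i$ for $y_i$ viewed as a function on $X$. These functions satisfy the system, and on $X$ we have
\[
\eta_1=\varphi(u),\qquad z=\rho(1-u^{2^k}).
\]
Evaluating the series at $0<z<\rho$ gives an arc $A_0$ in $X(\R)$, starting from a point $O$ with $z=0$ and $u=1$. Continue along its circle up to the first point $P$ after $O$ at which $z=0$ or some $\eta_i$ has a pole. Such a point exists, since the circle returns to $O$. Let $A\supseteq A_0$ be the simple open arc traversed.

On $A$ we have $0<z\le\rho$ and $|u|<1$. The $\eta_i$ stay positive on $A$, because a first zero would contradict the first fact. As $\eta_1=\varphi(u)$ is bounded on $A$, the third fact shows $z(P)=0$. In particular $P$ lies strictly beyond the end of $A_0$, and $u(P)=\pm1$.

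Suppose that $u(P)=1$. On the final part of $A$ we then have $u>0$, so $\eta_1=f(z)$, and $\eta=y(z)$ by the second fact. These points have the same coordinates $(z,u,\eta)$ as points of $A_0$. The coordinates generate the function field, so they are injective outside a finite subset of $X$. Hence the final part of $A$ meets $A_0$, which is impossible for a simple arc.

Thus $u(P)=-1$, and $u$ takes each value $-x\in(-1,0)$ on $A$. At such a point the first fact gives $\varphi(-x)=\eta_1\ge f(z)=\varphi(x)$.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $k\ge1$ and $\lambda=2^{k+1}$. With $v_k$ as in~\eqref{eq:vk}, put
\[
f=z+\bigl((\lambda+1)z-1\bigr)v_k .
\]
Then $f\in\N[[z]]$ is algebraic and dyadic, and $f_n\sim C\lambda^nn^{-1-2^{-k}}$ with $C>0$. However, $f$ is not $\N$-algebraic.
\end{theorem}
\begin{proof}
By~\eqref{eq:vk} we have $(v_k)_1=1$, and for $n\ge2$
\[
\frac{(v_k)_n}{(v_k)_{n-1}}=\lambda\,\frac{n-1-2^{-k}}{n}<\lambda .
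\]
So $f_0=f_1=0$, and $f_n>0$ for $n\ge2$. Moreover $f_n\sim(v_k)_n/\lambda$, which gives the asymptotics.

Put $u=(1-\lambda z)^{1/2^k}$. Then $z=(1-u^{2^k})/\lambda$ is an even polynomial in $u$, and $v_k=(1-u)/2$. Hence $f=\varphi(u)$ for a polynomial $\varphi$, so $f$ is algebraic and dyadic. We have
\[
\varphi(-u)-\varphi(u)=\bigl((\lambda+1)z-1\bigr)u .
\]
This is negative for $0<z<1/(\lambda+1)$, so Proposition~\ref{prop:sheet} shows $f\notin\A$.
\end{proof}

\begin{example}
For $k=1$ we have $v_1=\sum_{n\ge0}C_nz^{n+1}$, and
\[
f=\sum_{n\ge1}(5C_{n-1}-C_n)z^{n+1}=4z^2+3z^3+5z^4+11z^5+28z^6+\cdots .
\]
This series has degree two, positive coefficients and a single square-root singularity, just like the Catalan series. It is not $\N$-algebraic. Since $5zv_1+z$ and $v_1$ are both in $\A$, it also shows that $\preceq$ differs from the coefficientwise order on $\A$.
\end{example}

\section{Conclusions}

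Keeping track of the complement of a partial computation allowed us to subtract $\N$-algebraic series. This led to a Soittola theorem for divergent algebraic series, and to the determination of all growth rates of unambiguous context-free languages. The local conditions of Banderier and Drmota are sufficient for every exponent $\alpha>-1$ in $\mathbb D$, and insufficient for every exponent $\alpha<-1$ in $\mathbb D$.

The characterisation of convergent $\N$-algebraic series remains open. By Proposition~\ref{prop:sheet} it must involve the real continuation of the function beyond its dominant branch point. It is natural to ask whether a condition of that kind, together with the local ones, is sufficient.

\appendix

\section{Proof of the necessary condition in Section~\ref{sec:prelim}}\label{app}

We follow the strategy of~\cite{BD}, by induction over the strongly connected components of a system.

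\begin{lemma}\label{lem:scc}
Let $f\in\A$ have finite radius $\rho$. Every dominant singularity of $f$ is $\rho$ times a root of unity. Near $\rho$, the function $f$ is a Laurent series in $(1-z/\rho)^{1/2^k}$ for some $k$.
\end{lemma}
\begin{proof}
Take a trim system for $f$. Fix $\zeta$ with $|\zeta|=\rho$ such that $\zeta/\rho$ is not a root of unity. We show that every variable is holomorphic at $\zeta$ and has an expansion of the stated form at $\rho$. Consider a strongly connected component with equations $y=F(z,x,y)$, where both claims hold for the variables $x$ of earlier components. If the component has no cycle, $y$ is a polynomial in $z$ and $x$, and we are done.

Otherwise $J(z)=\partial F/\partial y$, evaluated along the solution, is an irreducible matrix of series with nonnegative coefficients, and $J(0)=0$. For $0<z<\rho$, differentiating the equations gives $Jy'\le y'$ with $y'>0$. So $J(z)$ has spectral radius at most $1$. Each nonzero entry lies on a cycle, so the entries are bounded as $z\uparrow\rho$, and $J(\rho)$ has spectral radius at most $1$.

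Suppose that $1$ is an eigenvalue of $J(\zeta)$. By the equality case of the Perron--Frobenius theorem, $J(\zeta)$ is conjugate to $J(\rho)$ by a diagonal matrix. The product $c$ of the entries along a cycle then satisfies $c(\zeta)=c(\rho)$. Since $c$ is nonzero, has nonnegative coefficients and has no constant term, $\zeta/\rho$ is a root of unity. This contradiction shows that $1-J(\zeta)$ is invertible.

If $F$ is affine in $y$, then $y=(1-J)^{-1}F(z,x,0)$ with $J$ polynomial in $z$ and $x$. Both claims follow.

If $F$ is not affine, some $y_i$ occurs in $J$ and is therefore bounded on $[0,\rho)$. By irreducibility, so are all components of $y$ and all the $x_j$ that occur in $F$. These series converge absolutely on $|z|\le\rho$, and the implicit function theorem shows that $y$ is holomorphic at $\zeta$. Near $\rho$, the $x_j$ are holomorphic in $t=(1-z/\rho)^{1/2^k}$ for some $k$. If $J(\rho)$ has spectral radius less than $1$, the same theorem shows that $y$ is holomorphic in $t$.

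In the remaining case $1$ is a simple eigenvalue of $J(\rho)$, with positive left and right eigenvectors $\ell$ and $e$. Write $y=y(\rho)+se+n$ with $\ell n=0$. The projection of the equations to $\ker\ell$ along $e$ determines $n$ as a holomorphic function of $(s,t)$, with $n(s,0)=O(s^2)$. At $t=0$, the remaining equation $\ell(F-y)=0$ reads
\[
\tfrac12\,\ell F_{yy}(e,e)\,s^2+O(s^3)=0,
\]
and the coefficient of $s^2$ is positive. By Weierstrass preparation, $s$ is a root of a monic quadratic whose coefficients are holomorphic in $t$. Hence $s$ and $y$ are holomorphic in $t^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Let $\Sigma$ be the finite set of nonzero points at which some branch of $f$ is singular. Let $M$ be a common multiple of the orders of all roots of unity of the form $\sigma/\sigma'$ with $\sigma,\sigma'\in\Sigma$.

Suppose that the $M$-section $f_{[j]}$ is not a polynomial. The series $h=z^jf_{[j]}(z^M)$ is in $\A$. Let $\rho$ be its radius, which is a singularity by Pringsheim's theorem, and let $\zeta$ be any dominant singularity of $h$. By~\eqref{eq:section}, $\zeta^M=\sigma^M$ and $\rho^M=\sigma'^M$ for some $\sigma,\sigma'\in\Sigma$. By Lemma~\ref{lem:scc}, $\zeta/\rho$ is a root of unity, and hence so is $\sigma/\sigma'$. The choice of $M$ gives $\zeta^M=\rho^M$. So $\rho^M$ is the only dominant singularity of $f_{[j]}$, and Lemma~\ref{lem:scc} gives the required expansion there.
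\end{proof}

\end{document}
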